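# Intrinsic anomalous scaling of surfaces in local growth equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a family of lattice growth equations with local, conserved relaxation, additive white noise and no quenched disorder, and prove that their power spectrum is intrinsically anomalous. In one dimension the global roughness exponent takes any value $\chi>1/2$, the dynamic exponent is $z=1+2\chi$, and the local roughness exponent at saturation (for $\chi<2$) is $1/2$. This disproves the claim of López, Castro and Gallego that local growth equations cannot scale in this way. We compute the stationary spectrum exactly. For growth from a flat substrate we determine the global width up to logarithms, and show that local fluctuations grow at least as fast as the anomalous scaling Ansatz predicts. The matching upper bound is obtained when increments are capped at the scale of the global width. The method works in every dimension and also yields faceted scaling.

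## I. Introduction

Consider a surface $h_x(t)$ over a periodic $d$-dimensional lattice of side $L$, with $N=L^d$ sites. Its fluctuations are measured by the local width

$$w^2(l,t)=\Big\langle l^{-d}\sum_{x\in\Lambda}(h_x-\bar h_\Lambda)^2\Big\rangle ,$$

where $\Lambda$ is a cube of side $l$ and $\bar h_\Lambda$ is the mean height in it. Other standard measures are the global width $W(L,t)=w(L,t)$, the correlation function $G(l,t)=\langle(h_{x+l}-h_x)^2\rangle$ and the structure factor $S(k,t)=N^{-1}\langle|\sum_xe^{ik\cdot x}h_x|^2\rangle$. Under Family–Vicsek scaling [1], $W\sim t^\beta$ for $t\ll L^z$ and $W\sim L^\chi$ at saturation, with $\beta=\chi/z$.

López, Rodríguez and Cuerno [2] showed that local and global scaling can differ for two separate reasons. One is super-roughening, $\chi\ge1$. The other is a new exponent $\theta$ in the spectrum,

$$S(k,t)\sim \xi_t^{2\theta}\,|k|^{-(2\chi_s+d)},\qquad |k|\xi_t\gg1,\qquad \xi_t=\min(t^{1/z},L),\tag{1}$$

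with $\chi_s=\chi-\theta$. In the later classification of Ref. [3], a surface with $\theta\neq0$ is *intrinsically anomalous* if $\chi_s<1$, in which case $\chi_{loc}=\chi_s$. It is *faceted* if $\chi_s>1$. The example given in Ref. [2] is a linear diffusion equation with quenched random coefficients [4].

Which equations can have $\theta\ne0$? López, Castro and Gallego [5] considered Langevin equations built from derivatives of the height and white noise. By renormalization group arguments they concluded that intrinsic anomalous scaling never occurs there, so that it requires disorder or nonlocal effects. For conserved relaxation they allow only Family–Vicsek scaling or super-roughening.

Later work has not settled this claim. Simulations of the tensionless Kardar–Parisi–Zhang equation show an anomalous spectrum [6], but the authors note that Ref. [5] need not apply to it. The stochastic porous medium equation is anomalous according to simulations and heuristic arguments [7], but it is not invariant under $h\to h+{\rm const}$. The Brownian castle [8] arises from a local jump process, not from an additive-noise equation. The analytical results of Refs. [9,10] concern models with quenched disorder. Those papers, and Ref. [11] before them, attribute the anomaly to rare large increments, and that mechanism also operates here.

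Our aim is to prove that $\theta>0$ does occur, with continuously variable exponents, in equations of the kind considered in Ref. [5]. Section II defines the equations and states the results. Section III discusses two examples, and Sec. IV gives our conclusions. The proofs are in the Appendix.

## II. Anomalous dynamic scaling without disorder

### A. Growth equations and exponents

Let $A$ be either the forward difference in $d=1$, of order $m=1$, or the power $\Delta^{m/2}$ of the lattice Laplacian, with $m$ even and $2m>d$. Its symbol satisfies $|\hat A(k)|\asymp|k|^m$. Here $\asymp$ means equality up to positive constant factors. All constants, including $c$ and $C$, depend only on $d$, $m$ and $a$.

Put $u=Ah$ and fix $0<a<2$. We study

$$\partial_th_x=-[A^TV'(u)]_x+\eta_x,\qquad V'(u)=\frac{(1+a)\,u}{1+u^2},\qquad h_x(0)=0,\tag{2}$$

with Gaussian noise $\langle\eta_x(t)\eta_y(t')\rangle=2\delta_{xy}\delta(t-t')$. The drift is local, smooth and bounded, and it conserves $\sum_xh_x$. The equation is invariant under $h\to h+{\rm const}$, under $h\to-h$, and under the lattice symmetries.

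We normalize $V$ so that $\mu(u)=e^{-V(u)}\propto(1+u^2)^{-(1+a)/2}$ is a probability density. Its variance is infinite. The exponents of Eq. (2) will be

$$\chi_s=m-\frac d2,\qquad \theta=\frac da-\frac d2,\qquad \chi=\chi_s+\theta,\qquad z=2\chi+d .\tag{3}$$

These values can be guessed as follows. The largest of $\xi^d$ samples from $\mu$ has size $\xi^{d/a}$, and it deforms a region of side $\xi$ by $\xi^{d/a+m-d}=\xi^\chi$. The noise displaces that region by $(t/\xi^d)^{1/2}$. Equating the two gives $t\sim\xi^z$. The proofs do not rely on this argument.

### B. Saturation regime

The centered height has a unique stationary law $\pi$. Under it, the $u_x$ are independent with density $\mu$, conditioned on $\sum_xu_x=0$. Let $\sigma_N^2$ be the stationary value of $\langle u_0^2\rangle$.

**Theorem 1.** *For $1/2<a<2$ and every $k\neq0$, the stationary structure factor is*

$$S(k)=\frac N{N-1}\,\frac{\sigma_N^2}{|\hat A(k)|^2},\qquad \lim_{N\to\infty}\frac{\sigma_N^2}{N^{2/a-1}}=\frac{a^2b^{2/a}}{2}\,\frac{\Gamma(2-1/a)}{\Gamma(1/a)},\tag{4}$$

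*where $b=2^{-a/2}\,\Gamma(1-a/2)/\Gamma(1+a/2)$. Hence $S(k)\asymp L^{2\theta}|k|^{-(2\chi_s+d)}$ and $W\asymp L^\chi$. For $a\le1/2$, $\sigma_N^2$ is infinite.*

This is Eq. (1) at saturation.

### C. Intermediate time regime

The main task is to show that the anomaly develops from a flat substrate, however large the system is. For a cube $\Lambda$ of side $l$, define the spectrum measured in that window by

$$S_l(k,t)=\frac{\langle|Y_k|^2\rangle}{l^d|\hat A(k)|^2},\qquad Y_k=\sum_{x\in\Lambda}e^{ik\cdot x}u_x .$$

For $l=L$ this is $S(k,t)$. We also use a slightly reduced correlation length,

$$\xi=t^{1/z}(\log t)^{-14/d}.$$

Let $S_l^{\rm cap}$ be defined like $S_l$, with $|Y_k|^2$ replaced by $\min(|Y_k|^2,\xi^{2d/a})$. We write ${\rm Ent}(P|Q)$ for relative entropy.

**Theorem 2.** *Let $0<a<2$. There are constants $t_0$ and $l_0$ such that the following hold for all $L$ and all $t_0\le t\le L^z$.*

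*(a) The global width satisfies*

$$c\,t^{2\beta}(\log t)^{-28\chi/d}\le W^2(L,t)\le C\,t^{2\beta}(\log t)^7 .\tag{5}$$

*(b) For $1\le l\le\xi$, the law $P_\Lambda$ of $(u_x)_{x\in\Lambda}$ satisfies*

$${\rm Ent}(P_\Lambda|\mu^{\otimes\Lambda})\le \frac{C}{\log t}\Big(\frac l\xi\Big)^d .\tag{6}$$

*(c) For $1\le l\le\xi$ and $k\ne0$,*

$$S_l(k,t)\ \ge\ S^{\rm cap}_l(k,t)\ \asymp\ \xi^{2\theta}|k|^{-(2\chi_s+d)} .\tag{7}$$

*Moreover, $w^2(l,t)\ge c\,l^{2\chi_s}\xi^{2\theta}$ for $l_0\le l\le\xi$.*

Part (c) excludes a Family–Vicsek spectrum, whether super-rough or not. Such a spectrum, with these $\chi$ and $z$, would give $\langle u_0^2\rangle=O(\log t+t^{(2\theta-d)/z})$. Equation (7) with $l=1$ gives $\langle u_0^2\rangle\ge c\,\xi^{2\theta}$.

The potential $V$ is not convex, and $\mu$ has no spectral gap. We get around this by writing $\mu$ as a mixture of Gaussians, as Biskup, Kotecký and Spohn did for static gradient fields [12]. We then derive two coupled inequalities for the width and the entropy. The use of entropy production comes from the theory of hydrodynamic limits [13]. Pairing a free energy with a length recalls the one-sided coarsening bounds of Ref. [14].

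## III. Examples

### A. Nonlinear diffusion equation: intrinsic anomalous scaling

For $d=m=1$, Eq. (2) reads

$$\partial_th_x=V'(h_{x+1}-h_x)-V'(h_x-h_{x-1})+\eta_x .\tag{8}$$

This is the lattice Perona–Malik equation [15] with white noise. Its exponents are

$$\chi=\frac1a,\qquad \beta=\frac1{2+a},\qquad z=1+\frac2a,\qquad \chi_{loc}=\frac12 .$$

With $a=2(1-\phi)$, these are the exponents reported in Ref. [2] for quenched diffusion coefficients distributed as $D^{-\phi}$. The whole strong-disorder range $0<\phi<1$ is thus reproduced without disorder.

At saturation, for $a>1/2$,

$$G(l)=\sigma_L^2\,\frac{l(L-l)}{L-1}\asymp l\,L^{2\chi-1},\qquad 1\le l\le L/2 .$$

During growth, Eq. (A14) below gives, for $1\le l\le\xi$,

$$G(l,t)\ge\big\langle\min\big((h_l-h_0)^2,\xi^{2\chi}\big)\big\rangle\asymp l\,\xi^{2\chi-1}.\tag{9}$$

The cap $\xi^\chi$ equals the global width up to logarithms. Up to logarithms again, the right side is $l\,t^{2\beta_*}$ with $\beta_*=\beta-\chi_{loc}/z$.

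For $1<a<2$, Eq. (8) is a local conserved equation with $\chi<1$ whose mean square slope diverges as a power of time. Reference [5] excludes exactly this combination. That argument keeps one dominant term of a gradient expansion and concludes that the root mean square slope scales as $L^{\chi-1}$. Here it scales as $L^{\chi-1/2}$. The exponents are set by the limit of $uV'(u)$ at large $u$, which no finite truncation of the expansion captures.

The anomaly comes with intermittency. By Eq. (A14),

$${\rm Prob}(|h_l-h_0|\ge s)\asymp l\,s^{-a},\qquad l^{1/a}\le s\le\xi^\chi .$$

Typical increments therefore stay of order $l^{\chi}$, while the mean square grows because the tail extends with time.

### B. Nonlinear MBE equation: faceting and higher dimensions

For $A=\Delta$ we obtain $\partial_th=-\Delta V'(\Delta h)+\eta$, a nonlinear version of the linear molecular beam epitaxy (MBE) equation. The theorems give:

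| $d$ | $\chi$ | $z$ | $\chi_s$ | Class |
|---|---|---|---|---|
| 1 | $1+1/a$ | $3+2/a$ | $3/2$ | faceted |
| 2 | $2/a$ | $2+4/a$ | $1$ | border between faceted and intrinsic |
| 3 | $3/a-1$ | $1+6/a$ | $1/2$ | intrinsic, with $\chi<1$ for $a>3/2$ |

Higher powers of $\Delta$ give anomalous spectra in every dimension.

## IV. Conclusions

Anomalous spectra, both intrinsic and faceted, need neither disorder nor nonlocal interactions. They occur in local equations with additive white noise, over an open range of the coupling $a$. In these equations $\theta$ has a direct meaning, a question left open in Ref. [2]. It equals $d(1/a-1/2)$, where $a$ is the tail index of the local slopes or curvatures.

Two limitations remain. First, the time-dependent bounds carry logarithmic factors. Second, before saturation we have not proved that the uncapped averages $S_l$ and $G$ obey upper bounds matching Eqs. (7) and (9). For $G$ we only have $G\le4W^2$. Very rare increments above the cap could therefore make these averages grow faster than Eq. (1) predicts. This would not remove the anomaly, and it does not affect the stationary exponents.

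## Appendix: Scaling properties of Eq. (2)

### 1. Preliminaries

The mean height is an independent Brownian motion, which we subtract. Thus $h$ lies in $\mathcal H=\{\sum_xh_x=0\}$, on which $A$ is invertible. The drift is bounded with bounded derivatives. For $t>0$ the density $\rho$ of $h$ is therefore smooth and positive, with Gaussian decay, which justifies the integrations by parts below. Its law is translation invariant.

Define

$$\zeta=\nabla\log\rho+A^TV'(u),\qquad E=N^{-1}{\rm Ent}(\rho|\pi),\qquad I=N^{-1}\langle|\zeta|^2\rangle .$$

The Fokker–Planck equation gives

$$\dot E=-I,\qquad \frac{dW^2}{dt}=-\frac2N\langle h\cdot\zeta\rangle=2-\frac2N-2\langle u_0V'(u_0)\rangle .\tag{A1}$$

In particular $W^2\le2t$ and $\langle u_0^2\rangle\le Ct$.

For $P=fQ$, Jensen's inequality gives ${\rm Ent}(P|Q)\ge-2\log\int\sqrt f\,dQ$. Hence

$${\rm Ent}(P|Q)\ge{\rm Var}_Q\sqrt f,\qquad {\rm Ent}(P|Q)\ge\int(\sqrt f-1)^2dQ .\tag{A2}$$

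*Gaussian representation.* Let $\gamma_D$ be the centered Gaussian density of variance $R=1/D$, and let $\nu(dD)\propto D^{a/2-1}e^{-D/2}dD$. Then $\mu=\int\gamma_D\,\nu(dD)$.

At a fixed time and given $h$, draw independent variables $D_x$ with laws $\gamma_D(u_x)\nu(dD)/\mu(u_x)$. These are Gamma laws of shape $(1+a)/2$ and rate $(1+u_x^2)/2$, so $\langle D_x|h\rangle u_x=V'(u_x)$. The $D_x$ serve only in the proof and do not enter the dynamics. We also write $D$ and $R$ for the corresponding diagonal matrices.

By Bayes' rule, $\rho(h|D)\propto\rho(h)\prod_x\gamma_{D_x}(u_x)/\mu(u_x)$. Therefore

$$\nabla\log\rho(h|D)=\zeta-A^TDAh .\tag{A3}$$

**Lemma 1.** *For a nonzero diagonal matrix $R\ge0$, $\tau>0$ and $\ell\ge1$,*

$$\mathcal T(R,\tau):={\rm tr}\big[R(R+\tau AA^T)^{-1}\big]\le1+CN\ell^{-d}+C\sum_x\min\Big(1,\frac{R_x\ell^{2m-d}}\tau\Big).$$

*Proof.* Let $\Pi$ project onto the modes $|k|<1/\ell$. Its rank is at most $1+CN\ell^{-d}$. For $s\ge0$, put

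$$M_s=R^{1/2}(R+\tau AA^T+s\Pi)^{-1}R^{1/2}.$$

Then $0\le M_s\le M_0\le1$, and ${\rm rank}(M_0-M_s)\le{\rm rank}\,\Pi$. So $\mathcal T={\rm tr}M_0\le{\rm rank}\,\Pi+{\rm tr}M_s$.

Each diagonal entry of $M_s$ is at most $1$, and at most $R_x[(\tau AA^T+s\Pi)^{-1}]_{xx}$. As $s\to\infty$, the last matrix element tends to

$$\frac1{N\tau}\sum_{|k|\ge1/\ell}|\hat A(k)|^{-2}\le \frac{C\ell^{2m-d}}\tau ,$$

because $2m>d$. ∎

### 2. Saturation regime: proof of Theorem 1

Under $\pi$ the $u_x$ are exchangeable and sum to zero. When $\sigma_N^2$ is finite, this gives $\langle u_xu_y\rangle=-\sigma_N^2/(N-1)$ for $x\ne y$. The formula for $S(k)$ follows, and so does that for $G(l)$ in Sec. III A.

Let $\Sigma=\sum_xR_x$. Under $\pi$, the law of $D$ is $\nu^{\otimes N}$ weighted by $\Sigma^{-1/2}$. Given $D$, we have $\langle u_0^2|D\rangle=\sum_{y\ne0}R_0R_y/\Sigma$.

Put $\psi(s)=\int e^{-sR}d\nu$. Writing $\Sigma^{-1/2}$ and $\Sigma^{-3/2}$ as Laplace integrals, we find

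$$\sigma_N^2=2(N-1)\,\frac{\int_0^\infty s^{1/2}\psi'(s)^2\psi(s)^{N-2}ds}{\int_0^\infty s^{-1/2}\psi(s)^Nds}.$$

As $s\to0$, the power-law tail of $R$ gives $1-\psi\sim bs^{a/2}$ and $-\psi'\sim(ab/2)s^{a/2-1}$. Both $\psi$ and $\psi'$ decay faster than any power at infinity. The numerator is therefore finite exactly when $a>1/2$.

In that case, rescale $s$ by $(bN)^{-2/a}$ and use dominated convergence. The numerator and denominator are asymptotic to

$$\frac{ab^2}{2}\,\Gamma(2-1/a)\,(bN)^{1/a-2}\qquad\text{and}\qquad\frac2a\,\Gamma(1/a)\,(bN)^{-1/a},$$

respectively. This proves Eq. (4). Finally, $W^2=N^{-1}\sum_{k\ne0}S(k)\asymp L^{2\theta+2m-d}=L^{2\chi}$. ∎

### 3. An inequality for the width

**Lemma 2.** *There is a constant $K\ge1$ with the following property. For $1\le\ell\le L$, put $\tau=K\ell^z$, $v=\ell^{d/a}$ and $\Xi=\langle\min(1,R_0/v^2)\rangle$. Then*

$$\frac{dW^2}{dt}+a\,\Xi\le\frac\tau2I+C\ell^{-d}.\tag{A4}$$

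*Proof.* By Eq. (A1), $dW^2/dt\le-2\langle D_0u_0^2-1\rangle$. We bound separately the contributions of small and large $R_0$.

*Small $R$.* Fix $r\le v^2$. Let $P$ project onto the sites with $R_x\le r$, and put $\tilde R=PR$. If $P\neq0$, define

$$\omega=(\tilde R+\tau AA^T)^{-1}Pu,\qquad X=\tau A^T\omega .$$

If $P=0$, set $\omega=X=0$ and $\mathcal T=0$. For fixed $D$, the vector field $X$ is linear in $h$, and

$$AX=Pu-\tilde R\omega,\qquad {\rm div}X={\rm tr}P-\mathcal T(\tilde R,\tau),\qquad \frac{|X|^2}\tau\le\omega\cdot Pu\le\sum_xD_xu_x^2 .$$

The last bound shows that the averages below are finite. Integrating by parts with Eq. (A3) gives $\langle X\cdot\zeta\rangle=\langle AX\cdot Du-{\rm div}X\rangle$. Since $\tilde RD=P$, this reads

$$\Big\langle\sum_{x:R_x\le r}(D_xu_x^2-1)\Big\rangle=\langle X\cdot\zeta+\omega\cdot Pu-\mathcal T(\tilde R,\tau)\rangle\ge-\frac\tau4NI-\langle\mathcal T(\tilde R,\tau)\rangle .$$

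We have $\ell^{2m-d}/\tau=1/(Kv^2)$, so Lemma 1 yields

$$\langle 1_{R_0\le r}(D_0u_0^2-1)\rangle\ge-\frac\tau4I-C\ell^{-d}-\frac CK\,\Xi ,\tag{A5}$$

with $C$ independent of $K$.

*Large $R$.* Put $y=R_0/v^2$ and

$$\Phi(y)=\frac{2y^{a/2}-ay}{2-a}\quad(y\le1),\qquad \Phi(y)=1\quad(y\ge1).$$

This function is $C^1$ for $y>0$ and increases from $0$ to $1$. It satisfies $\Phi\le Cy^{a/2}$ and $a\Phi-2y\Phi'=a\min(1,y)$. Integrating by parts in the Gamma law of $D_0$ gives

$$\langle\Phi\,(D_0u_0^2-1)\rangle=\langle a\Phi-2y\Phi'-D_0\Phi\rangle\ge a\,\Xi-Cv^{-a}\langle D_0^{1-a/2}\rangle\ge a\,\Xi-C\ell^{-d}.\tag{A6}$$

Now $1-\Phi(y)=\int_0^11_{y\le s}\Phi'(s)\,ds$ is an average of the indicators in Eq. (A5). Add that average of Eq. (A5) to Eq. (A6), and choose $K$ so that $C/K\le a/2$. This proves Eq. (A4). ∎

By Eq. (A1), $|dW^2/dt|\le\tau I+W^2/\tau$. Hence Eq. (A4) also gives

$$\Xi\le C(\ell^{-d}+\ell^zI+\ell^{-z}W^2).\tag{A7}$$

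### 4. An inequality for the entropy

We first show that conditioning on $D$ costs only a logarithmic factor.

**Lemma 3.** *Let $u$ have law $p=f\mu$, and draw $D$ given $u$ as in Sec. 1. Put $\mathcal C=\langle{\rm Ent}(p(\cdot|D)\,|\,\gamma_D)\rangle$. Then, for $M\ge3$,*

$${\rm Ent}(p|\mu)\le C(\log M)\,\mathcal C+CM^{-1/2}\langle1+|u|\rangle .$$

*Proof.* We start with the inequality

$${\rm Var}_\mu\,g\le C\int{\rm Var}_{\gamma_D}g\;d\nu .\tag{A8}$$

Its right side is a constant times

$$\iint[g(u)-g(u')]^2(1+u^2+u'^2)^{-1-a/2}du\,du'.$$

Let $B_0=\{|u|<1\}$ and $B_j=\{2^{j-1}\le|u|<2^j\}$. Let $g_j$ be the Lebesgue average of $g$ on $B_j$, and $\delta_j$ that of $[g(u)-g(u')]^2$ on $(B_j\cup B_{j+1})^2$. The double integral is at least $c\sum_j2^{-ja}\delta_j$.

We have $(g_{j+1}-g_j)^2\le C\delta_j$, so the Cauchy–Schwarz inequality gives $(g_j-g_0)^2\le C\sum_{i<j}2^{(j-i)a/2}\delta_i$. Therefore

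$$\int(g-g_0)^2d\mu\le C\sum_j2^{-ja}[\delta_j+(g_j-g_0)^2]\le C\sum_j2^{-ja}\delta_j ,$$

which proves Eq. (A8).

The law of $D$ is $\bar f\nu$, with $\bar f(D)=\int f\,d\gamma_D$. The chain rule gives ${\rm Ent}(p|\mu)=\mathcal C+{\rm Ent}(\bar f\nu|\nu)$. Jensen's inequality, Eq. (A8) and the first part of Eq. (A2) give

$$\int(\sqrt{\bar f}-1)^2d\nu\le2\Big(1-\int\sqrt f\,d\mu\Big)\le2\,{\rm Var}_\mu\sqrt f\le C\,\mathcal C .$$

Next, $\bar f\le\sup_u(\gamma_D/\mu)\le B(D):=C(D^{1/2}+D^{-a/2})$. Thus $\log_+\bar f\le\log M+2(B/M)^{1/2}$. We also use the elementary bound

$$y\log y-y+1\le C(1+\log_+y)(\sqrt y-1)^2 .$$

Together these give

$${\rm Ent}(\bar f\nu|\nu)\le C(\log M)\,\mathcal C+CM^{-1/2}\int B^{1/2}(1+\bar f)\,d\nu .$$

The moments of the Gamma laws bound the last integral by $C\langle1+|u|^{a/2}\rangle$. ∎

**Lemma 4.** *Let $T\ge3$, $0<t\le T$, $1\le\ell\le L$ and $\ell^z\le T$. Then*

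$$E\le C(\log T)^2\,(\ell^{-d}+\ell^zI+\ell^{-z}W^2).\tag{A9}$$

*Proof.* *Step 1: a product reference measure.* The variables $u'=(u_x)_{x\ne0}$ are free coordinates on $\mathcal H$. Let $H$ be the entropy of their law relative to $\mu^{\otimes(N-1)}$, and put $Z=\mu^{*N}(0)$. Then

$$NE=H+\langle V(u_0)\rangle+\log Z .$$

Clearly $Z\le C$. Also $Z=\int(2\pi\Sigma)^{-1/2}d\nu^{\otimes N}\ge cN^{-2/a}$, by Jensen's inequality and $\Sigma\le(\sum_xR_x^{a/4})^{4/a}$. Since $\langle u_0^2\rangle\le CT$,

$$|NE-H|\le C\log(NT).\tag{A10}$$

Errors of this size are harmless: $N\ge\ell^d$ and $\ell^d\le T$ imply $\log(NT)/N\le C\ell^{-d}\log T$.

*Step 2: conditioning on $D$.* Order the sites and expand $H$ by the chain rule. Apply Lemma 3, with $M=T^3$, to the law of each $u_x$ given its predecessors. By convexity, conditioning on all of $D$ instead of $D_x$ alone can only increase the mean entropy relative to $\gamma_{D_x}$. Summing the chain rule again, we get

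$$H\le C(\log T)H_D+CN/T,\qquad H_D=\Big\langle{\rm Ent}\Big({\rm law}(u'|D)\,\Big|\,\bigotimes_{x\ne0}\gamma_{D_x}\Big)\Big\rangle .\tag{A11}$$

*Step 3: a Gaussian estimate.* Take $\tau$ and $\Xi$ as in Lemma 2. On $\mathcal H$, put $Q_1=A^TDA$ and $Q=Q_1+1/\tau$. Let $Q_0$ be $Q_1$ with $D_0$ replaced by zero. The reference measure in $H_D$ is the Gaussian with inverse covariance $Q_0$, and $Q_0\le Q$.

Since $Q\ge1/\tau$, the Gaussian $\Gamma_Q$ with inverse covariance $Q$ obeys the logarithmic Sobolev inequality [16]

$${\rm Ent}(p|\Gamma_Q)\le\frac\tau2\int|\nabla\log(p/\Gamma_Q)|^2dp .$$

For $p=\rho(\cdot|D)$, Eq. (A3) shows that the gradient equals $\zeta+h/\tau$. Changing the reference measure back to the Gaussian of $Q_0$, we obtain

$$H_D\le N\Big(\tau I+\frac{W^2}\tau\Big)+\frac12\Big\langle\log\frac{\det Q}{\det Q_0}\Big\rangle .\tag{A12}$$

*Step 4: the determinant.* First, $\det Q_1/\det Q_0=1+D_0\sum_{x\neq0}R_x$. We have $\langle D_0\rangle\le C$ and $\langle R_0^{1/2}\rangle\le C\langle1+|u_0|\rangle\le C\sqrt T$. So the mean logarithm of this ratio is at most $C\log(NT)$.

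Next, let $q_j$ be the eigenvalues of $Q_1$ on $\mathcal H$. Then $\mathcal T(R,s)=1+\sum_j(1+sq_j)^{-1}$, and hence

$$\log\frac{\det Q}{\det Q_1}=\int_\tau^\infty[\mathcal T(R,s)-1]\,\frac{ds}s .$$

Split the integral at $T_*=T^{2(2m+d)/d}$.

- For $\tau\le s\le T_*$, Lemma 1 gives $\langle\mathcal T-1\rangle\le CN(\ell^{-d}+\Xi)$.
- For $s\ge T_*$, apply Lemma 1 with length $s^{1/(2m+d)}$ and use $\min(1,y)\le\sqrt y$. This gives $\langle\mathcal T-1\rangle\le CN\sqrt T\,s^{-d/(2m+d)}$.

The mean of the integral is therefore at most $CN(\log T)(\ell^{-d}+\Xi)$. Combining this with Eqs. (A7) and (A10)–(A12) proves Eq. (A9). ∎

### 5. Intermediate time regime: proof of Theorem 2

*Initial entropy.* We first check that $E(1)\le C$. The squared norm of the drift is at most $CN$. By Girsanov's theorem, the entropy of $\rho$ at time $1$ relative to the drift-free Gaussian is at most $CN$. That Gaussian has density at most $1$, so $\langle\log\rho\rangle\le CN$.

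Also $\langle V(u_x)\rangle\le C$ at time $1$. The normalizing constant of $\pi$ is $\sqrt N\,Z/\prod_{k\ne0}|\hat A(k)|\le e^{CN}$. Adding the three contributions gives $E(1)\le C$.

*Upper bounds.* Let $T\le L^z$ be larger than a suitable constant. Put $\lambda=\log T$ and $\mathcal W(T)=\sup_{t\le T}W^2(L,t)$.

Apply Lemma 4 with $\ell^z=T/\lambda^4$. Since $I=-\dot E$ and $d<z$,

$$E\le-\frac{CT}{\lambda^2}\,\dot E+C\lambda^6\big(T^{-d/z}+\mathcal W(T)/T\big)\qquad(1\le t\le T).$$

By Gronwall's inequality, $E(1)$ contributes at most $Ce^{-c\lambda^2}\le C/T$ at times $t\ge T/2$. Hence

$$E(t)\le C\lambda^6\big(T^{-d/z}+\mathcal W(T)/T\big)\qquad(T/2\le t\le T).\tag{A13}$$

Now apply Lemma 2 with the smaller length given by $\ell^z=T/\lambda^7$. It implies

$$\frac d{dt}\Big(W^2+\frac\tau2E\Big)\le C\ell^{-d}.$$

Integrate from $T/2$, and use Eq. (A13), $E\ge0$ and $1-d/z=2\beta$. We obtain

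$$\mathcal W(T)\le\mathcal W(T/2)+\frac C\lambda\,\mathcal W(T)+C\lambda^7T^{2\beta}.$$

For large $T$, this gives $\mathcal W(T)\le2^\beta\,\mathcal W(T/2)+C\lambda^7T^{2\beta}$. Iterating down to a fixed time produces a convergent geometric series, so $\mathcal W(T)\le C\lambda^7T^{2\beta}$. This is the upper bound in Eq. (5). Equation (A13) then yields

$$E(t)\le C(\log t)^{13}\,t^{-d/z}=\frac{C\,\xi^{-d}}{\log t}.$$

*Local law.* By Eq. (A10) and $N\ge t^{d/z}$, the same bound holds for $H/N$. For large $t$ we have $l\le\xi\le L/2$. The lattice then contains at least $cN/l^d$ disjoint translates of $\Lambda$ that avoid site $0$.

Entropy relative to a product measure is superadditive, and all these translates have the same law. Hence ${\rm Ent}(P_\Lambda|\mu^{\otimes\Lambda})\le Cl^dH/N$, which proves part (b).

*Local fluctuations.* Let $Y=\sum_{x\in\Lambda}f_xu_x$, with complex coefficients satisfying $|f_x|\le1$ and $\sum_x|f_x|^2\ge cl^d$. We claim that

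$${\rm Prob}(|Y|\ge s)\asymp l^ds^{-a},\qquad\langle\min(|Y|^2,s^2)\rangle\asymp l^ds^{2-a},\qquad l^{d/a}\le s\le\xi^{d/a}.\tag{A14}$$

First take the $u_x$ independent with density $\mu$. Separating the event $\max_x|u_x|>s$ gives

$$\langle\min(|Y|^2,s^2)\rangle\le l^d\int_{-s}^su^2d\mu+s^2l^d\mu(|u|>s)\le Cl^ds^{2-a}.$$

Lévy's inequality for independent symmetric variables [17] gives

$${\rm Prob}(|Y|\ge s)\ge\tfrac12{\rm Prob}\big(\max_x|f_xu_x|\ge s\big)\ge cl^ds^{-a}.$$

Since $s^21_{|Y|\ge s}\le\min(|Y|^2,s^2)$, both estimates in Eq. (A14) hold for the product measure.

Now let $F$ be any function with $0\le F\le1$. The triangle inequality, the second part of Eq. (A2) and part (b) give

$$\Big[\Big(\int F\,dP_\Lambda\Big)^{1/2}-\Big(\int F\,d\mu^{\otimes\Lambda}\Big)^{1/2}\Big]^2\le\frac{C\,l^d\xi^{-d}}{\log t}\le\frac{C\,l^ds^{-a}}{\log t}.$$

Take $F=1_{|Y|\ge s}$ and $F=\min(|Y|^2/s^2,1)$. For large $t$ the error is small compared with $l^ds^{-a}$, which proves Eq. (A14).

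With $s=\xi^{d/a}$ we have $s^{2-a}=\xi^{2\theta}$. The choice $f_x=e^{ik\cdot x}$ then gives Eq. (7), and $f_x=1$ gives Eq. (9).

*Lower bounds on the widths.* Take $f_x=g(x/l)$, where $g$ is a fixed nonzero smooth function with $|g|\le1$ and compact support in $(0,1)^d$. For $l\ge l_0$, the function $A^Tf$ is supported in $\Lambda$ and has zero sum. Moreover $\sum_x|(A^Tf)_x|^2\le Cl^{d-2m}$.

Thus $Y=\sum_{x\in\Lambda}(A^Tf)_x(h_x-\bar h_\Lambda)$. By Eq. (A14) and the Cauchy–Schwarz inequality,

$$c\,l^d\xi^{2\theta}\le\langle Y^2\rangle\le C\,l^{2d-2m}\,w^2(l,t).$$

So $w^2(l,t)\ge c\,l^{2\chi_s}\xi^{2\theta}$, which completes part (c). Finally, $W^2\ge w^2(\lfloor\xi\rfloor,t)\ge c\,\xi^{2\chi}$, which is the lower bound in Eq. (5). ∎
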